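# A short proof that strict broken symmetries are a link invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitchloo attached a filtered equivariant spectrum to a braid word and proved that, up to quasi-equivalence, it is an invariant of the braid and of its framed closure. We give a short proof, with the same definitions and in the same generality. The key observation is that finite filtered spectra with equivalent limits are always quasi-equivalent. This also yields a closed formula for the invariant. A final section gives a short proof of the finer statement that the associated spectral sequences are link invariants.

## 1. Introduction

The main theorem of [K1] concerns a filtered $G$-spectrum $s\mathscr B$, the *strict broken symmetries* of a braid word. For every compact connected Lie group $G$, its quasi-equivalence class depends only on the braid [K1, Theorem 2.11]. For the unitary groups it is an invariant of framed links [K1, Theorem 8.5]. The precise statement is Theorem A below.

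**Previous work.** The only proof I know is the original one, in Sections 4–8 and the appendix of [K1]. It treats the braid relation through a chain of auxiliary "broken Schubert spectra", compared using Bruhat decompositions and subdivisions of CW posets. The inverse relation and the stabilizations need further arguments with homotopy colimits.

The algebraic antecedents are due to Rouquier [R] and Khovanov [Kh]. Liu [L] treats Rouquier complexes over complex oriented ring spectra, a class that excludes the sphere. Applications to link homology are in [K2, M].

**What is new.**

1. Finite filtered spectra with equivalent limits are quasi-equivalent (Lemma 1). This corrects [K1, Remark 3.5], which says that this implication need not hold.
2. Consequently the main theorem reduces to a computation on a $2$-sphere. The whole proof is Section 3. It uses no Schubert varieties or poset topology, and it treats all braid relations at once.
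3. The invariant has a closed formula in terms of linking numbers (Theorem B).

Thus quasi-equivalence, as defined in [K1], is a coarse relation. This does not conflict with the applications to link homology. Kitchloo deduces the invariance of his spectral sequence from additional hypotheses on particular maps in his proof. So that nothing is lost, Section 4 constructs those maps and proves that theorem too, checking each move on at most three letters. This also gives a second proof of the link theorem, independent of Lemma 1.

No result of [K1] is assumed. The limit formula in Lemma 2 is Kitchloo's [K1, Theorem 2.12], as are the shear map used for conjugation and the remark that the structure group of the limit reduces to a subtorus. We reprove these facts.

## 2. Definitions and statements

Equivariant spectra are genuine, and cofibers are homotopy cofibers.

### Filtered spectra

A *filtered spectrum* $X$ is a sequence $\cdots\to F_tX\to F_{t+1}X\to\cdots$ that is trivial for $t\ll0$. All of ours are *finite*: the maps are equivalences for $t\gg0$. The stable value is the *limit* $X_\infty$. The shift is given by $F_t(X[n])=F_{t+n}X$. The spectra
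$$\operatorname{Gr}_tX=\Sigma^{-t}(F_tX/F_{t-1}X),$$
with their connecting maps $\partial$, form a chain complex in the homotopy category.

As in [K1, Definition 3.4], $X$ is *acyclic* if there are maps $h:\operatorname{Gr}_tX\to\operatorname{Gr}_{t+1}X$ such that $\partial h+h\partial$ is an equivalence in each degree. A filtered map is an *elementary quasi-equivalence* if its levelwise cofiber is acyclic. *Quasi-equivalence*, written $\sim$, is the equivalence relation these maps generate. Restriction and induction preserve it.

For a spectrum $A$ we use two filtered spectra:

- $c_n(A)$ is $A$ at all levels $t\ge n$, with identity maps, and is trivial below $n$;
- $\delta_n(A)$ is $A$ at level $n$ and is trivial at every other level.

### The construction

Let $G$ be a compact connected Lie group with maximal torus $T$, Weyl group $W$, simple roots $\alpha_i$ and simple reflections $s_i$. Let $\sigma_i$ be the generators of its Artin braid group $\operatorname{Br}(G)$. Let $G_i\supset T$ be the connected subgroup with roots $\pm\alpha_i$. Write $\mathfrak r_\alpha\subset\mathfrak g$ for the real root plane of $\pm\alpha$, and put $\mathfrak r_i=\mathfrak r_{\alpha_i}$.

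The group $T\times T$ acts on $G$ by $(a,b)x=axb^{-1}$. It acts on the sphere $S^V$ of a virtual $T$-representation through the first factor. For $T\times T$-spectra, write
$$X\otimes Y=X\wedge_TY,\qquad \mathbf 1=T_+ .$$
Our $T\times T$-spectra are free over each factor, so these orbit spectra are defined [LMS, Chapter II]. The product is associative, has unit $\mathbf 1$, and preserves cofiber sequences in each variable. We regard a $T\times T$-spectrum as a $T$-spectrum through the diagonal, that is, by conjugation.

To the letters $i$ and $-i$, standing for $\sigma_i$ and $\sigma_i^{-1}$, attach the maps
$$f_i:\mathbf 1\to G_{i+},\qquad f_{-i}:S^{-\mathfrak r_i}\wedge G_{i+}\to\mathbf 1 .$$
The first is the inclusion. The second is the Pontryagin–Thom collapse onto a tubular neighbourhood of $T\subset G_i$, desuspended by $\mathfrak r_i$.

In a cubical diagram $\mathcal C$, the *depth* of a vertex is its distance from the terminal vertex. Define a filtered spectrum by
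$$F_t\operatorname{Fil}(\mathcal C)=\operatorname{cofib}\Big(\operatorname*{hocolim}_{1\le\operatorname{depth}(v)\le t}\mathcal C_v\longrightarrow\mathcal C_{\rm terminal}\Big)\qquad(t\ge0),$$
with trivial negative levels. Equivalently, $F_t$ is the total cofiber of the cube obtained by replacing all vertices of depth greater than $t$ by a point.

Let $I=(a_1,\dots,a_k)$ be a word with $l_+$ positive and $l_-$ negative letters, representing the braid $w_I$. Put
$$R_I=\operatorname{Fil}(f_{a_1}\otimes\cdots\otimes f_{a_k}),\qquad N_I=\Sigma^{l_--2l_+}R_I[\varrho_I],\qquad s\mathscr B(I)=G_+\wedge_TN_I .$$
Here the product of $k$ arrows is viewed as a $k$-cube, and $\varrho_I=(k-|w_I|)/2$, where $|w_I|$ is the minimal word length. This is the normalized spectrum of [K1, Definitions 2.4–2.10].

### The theorems

For $G=U(r)$, let $T'$ be the diagonal torus of $U(r+1)$, and define
$$\Delta:T\to T',\qquad \Delta(t_1,\dots,t_r)=(t_1,\dots,t_r,t_r).$$
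If $w_I$ closes to the oriented link $L$, put $T_L=U(1)^{\pi_0L}$. Embed $T_L$ in $T$ by giving each strand the coordinate of its component. Following [K1, Definition 8.1], a *framing* is a character of $T_L$, carried along with the spectrum as a label.

**Theorem A (Kitchloo).**

(a) *If $w_I=w_J$, then $N_I\sim N_J$ as filtered $T\times T$-spectra. Hence $s\mathscr B(I)\sim s\mathscr B(J)$.*

(b) *If $w_I$ and $w_J$ are conjugate, then $s\mathscr B(I)\sim s\mathscr B(J)$.*

(c) *For $G=U(r)$, we have $s\mathscr B(I,\pm r)\sim U(r+1)_+\wedge_\Delta N_I$.*

*In each case the limits are equivalent. For the unitary groups, framings correspond under these moves.*

Markov's theorem says that two braids have isotopic closures exactly when they are related by conjugations and the moves $w\leftrightarrow w\sigma_r^{\pm1}$ [Bi]. Thus (a)–(c) are what it means in [K1, Section 8] for $s\mathscr B$ and its limit to be framed link invariants.

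We also obtain a formula that mentions no moves. Write $\mathbb C(\chi)$ for the real representation underlying a character $\chi$, and $2$ for the trivial real plane. Let $z_\kappa$, for $\kappa\in\pi_0L$, be the coordinates of $T_L$. Define
$$\Lambda_L=\sum_{\{\kappa,\lambda\}}2\operatorname{lk}(\kappa,\lambda)\big(\mathbb C(z_\kappa/z_\lambda)-2\big),\qquad M(L)=S^{\Lambda_L}\wedge\big(U(1)^{\pi_0L}\big)_+ .$$
The sum runs over unordered pairs of distinct components. The torus $T_L$ acts trivially on the second factor of $M(L)$.

**Theorem B.** *If $w_I$ closes to $L$, then $(N_I)_\infty\simeq T_+\wedge_{T_L}M(L)$ as $T$-spectra, and*
$$s\mathscr B(I)\sim c_0\big(U(r)_+\wedge_{T_L}M(L)\big).$$

## 3. Proof of Theorems A and B

**Lemma 1.** *If $X$ and $Y$ are finite filtered spectra with $X_\infty\simeq Y_\infty$, then $X\sim Y$.*

*Proof.* The complex $\operatorname{Gr}\delta_n(A)$ consists of two copies of $\Sigma^{-n}A$, in degrees $n+1$ and $n$. Its differential is an equivalence. Taking $h=\partial^{-1}$ shows that $\delta_n(A)$ is acyclic.

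Let $X^{\ge n}$ agree with $X$ at levels $t\ge n$ and be trivial below. The inclusion $X^{\ge n+1}\to X^{\ge n}$ has cofiber $\delta_n(F_nX)$, so it is an elementary quasi-equivalence. For small $n$ we have $X^{\ge n}=X$. For large $n$, it is levelwise equivalent to $c_n(X_\infty)$. Hence, for large $n$,
$$X\sim c_n(X_\infty)\simeq c_n(Y_\infty)\sim Y.\qquad\square$$

It remains to compute the limit. For $(V,u)$ in the group $RO(T)\rtimes W$, put
$$P(V,u)=S^V\wedge(uT)_+ ,$$
where $uT$ is the corresponding component of the normalizer of $T$. Then
$$P(V,u)\otimes P(V',u')\simeq P(V+uV',uu').\tag{1}$$
For actual representations, this is the homeomorphism $[v,x,v',x']\mapsto(v,[x,v'],xx')$, where $uV'=uT\times_TV'$. The virtual case follows because $P(V,1)\otimes-$ is smashing with $S^V$, whose inverse is $P(-V,1)\otimes-$.

For $I=(\epsilon_1i_1,\dots,\epsilon_ki_k)$ with $\epsilon_j=\pm1$, define
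$$(V_I,u_I)=\prod_{j=1}^k\big(\epsilon_j(\mathfrak r_{i_j}-2),\,s_{i_j}\big)\in RO(T)\rtimes W .$$
Explicitly, $u_I=s_{i_1}\cdots s_{i_k}$ and
$$V_I=\sum_{j=1}^k\epsilon_j(\mathfrak r_{\beta_j}-2),\qquad\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}.\tag{2}$$

**Lemma 2.** *As $T\times T$-spectra, $(N_I)_\infty\simeq P(V_I,u_I)$.*

*Proof.* The quotient $G_i/T$ is a round $2$-sphere with poles $T$ and $s_iT$. The complement of either pole is an open disc about the other. So $(v,x)\mapsto\exp(v)x$, with $v$ in a suitable open disc of $\mathfrak r_i$, gives $T\times T$-homeomorphisms
$$\mathfrak r_i\times s_iT\cong G_i\setminus T,\qquad \mathfrak r_i\times T\cong G_i\setminus s_iT .$$
The first identifies the cofiber of $f_i$. By the second, enlarging the tubular neighbourhood deforms $f_{-i}$ into the desuspension of the map that collapses only $s_iT$. The fiber of $f_{-i}$ is therefore $S^{-\mathfrak r_i}\wedge(s_iT)_+$. Writing $C_a=\operatorname{cofib}(f_a)$, we get
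$$C_i\simeq P(\mathfrak r_i,s_i),\qquad C_{-i}\simeq\Sigma P(-\mathfrak r_i,s_i).\tag{3}$$

A total cofiber can be computed one direction at a time, so $(R_I)_\infty\simeq C_{a_1}\otimes\cdots\otimes C_{a_k}$. The normalization applies $\Sigma^{-2}$ for each positive letter and $\Sigma$ for each negative letter. This turns $C_{\pm i}$ into $P(\pm(\mathfrak r_i-2),s_i)$. The shift does not affect the limit. Now apply (1). $\square$

**Proof of Theorem A(a).** By the two lemmas, it suffices to show that $(V_I,u_I)$ depends only on $w_I$.

Since $s_i\mathfrak r_i=\mathfrak r_i$, the elements attached to $i$ and $-i$ are mutually inverse.

The two sides of a braid relation are reduced words for the same element $u\in W$. For any reduced word for $u$, the roots $\beta_j$ list, once each, the positive roots that $u^{-1}$ makes negative [Bo, VI, §1.6]. By (2), the two sides give the same element of $RO(T)\rtimes W$. $\square$

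The argument at the level of $T\times T$-spectra applies unchanged to the unitary forms of Kac–Moody groups mentioned in [K1].

**Proof of Theorem A(b).** Let $Y$ be $T$ or $G_i$, and let $X$ be a $T\times T$-spectrum. The shear $(g,y)\mapsto(gy,y)$ of $G\times Y$ induces an isomorphism
$$G_+\wedge_T(Y_+\otimes X)\cong G_+\wedge_T(X\otimes Y_+),\qquad[g,y,x]\mapsto[gy,x,y].$$
It is natural in $X$ and for the inclusion $T\subset G_i$. It therefore gives an isomorphism of cubes, and hence
$$G_+\wedge_TR_{(i,I)}\cong G_+\wedge_TR_{(I,i)}.\tag{4}$$
With (a) and Lemma 1, this gives $s\mathscr B(i,I,-i)\sim s\mathscr B(I,-i,i)\sim s\mathscr B(I)$, with equivalent limits. Since the $\sigma_i$ generate the braid group, (b) follows. $\square$

**Proof of Theorem B.** Put $u=u_I$. The cycles of this permutation are the components of $L$. We identify the two factors of $P(V_I,u)$.

An element $x\in uT$ is a monomial matrix, $xe_p=x_pe_{u(p)}$ with $x_p\in U(1)$. Conjugation by $t\in T$ multiplies $x_p$ by $t_{u(p)}/t_p$. Thus every stabilizer is $T_L$, and two matrices lie in the same orbit exactly when their products $\prod x_p$ agree on each cycle. Choose one index in each cycle, and let $A\subset uT$ be defined by $x_p=1$ at all other indices. Then $A\cong U(1)^{\pi_0L}$ meets every orbit exactly once, so $uT\cong T\times_{T_L}A$. Hence
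$$P(V_I,u)\simeq T_+\wedge_{T_L}\big(S^{V_I}\wedge A_+\big).$$

In (2), the root $\beta_j$ is the character $t_p/t_q$, where $p$ and $q$ are the starting positions of the two strands at the $j$th crossing. Restrict to $T_L$. A crossing of a component with itself contributes zero. A crossing of sign $\epsilon$ between distinct components $\kappa,\lambda$ contributes $\epsilon(\mathbb C(z_\kappa/z_\lambda)-2)$, which as a real representation is symmetric in $\kappa,\lambda$. The signs of these crossings sum to $2\operatorname{lk}(\kappa,\lambda)$.

So $V_I$ restricts to $\Lambda_L$, and Lemmas 2 and 1 finish the proof. $\square$

**Proof of Theorem A(c) and of the framing statement.** The word $(I,\pm r)$ closes to the same link $L$, and its new strand lies on the component of strand $r$. Its embedding $T_L\to T'$ is therefore the composite of $T_L\to T$ with $\Delta$. By Theorem B, both sides of (c) have limit $U(r+1)_+\wedge_{T_L}M(L)$. Apply Lemma 1.

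The map $\Delta$ restricts to the identity of $T_L$. So does the permutation of coordinates that accompanies a conjugation. Hence the characters of $T_L$, which are the framings, correspond. $\square$

This completes the proof of the main theorem.

## 4. The spectral sequence

By Theorem B, all $r$-strand braids that close to knots have quasi-equivalent spectra. To extract link homology, one needs to control the maps in a zigzag. We now do this for $G=U(r)$, the setting of [K1, Theorem 8.8]. From Section 3 we use only the formulas (1), (3), (4), the fiber of $f_{-i}$, and the acyclicity of $\delta_n(A)$.

Call a filtered spectrum *null* if it is levelwise equivalent to a finite wedge of objects $\delta_n(A)$. A finite sequence of spectra is determined up to levelwise equivalence by the homotopy classes of its maps. So a filtered spectrum is null exactly when all its structure maps are nullhomotopic.

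A *step* is a filtered map with null cofiber. Every step is an elementary quasi-equivalence. A map that is an equivalence at all levels but one is a step. A step is *split* if it is a split monomorphism on every $\operatorname{Gr}_t$.

**Theorem C.** *Let $I,J$ be words for $U(r)$.*

1. *If $|i-j|>1$, then $R_{(I,i,j,J)}\cong R_{(I,j,i,J)}$.*
2. *There are split steps $\Sigma R_{(I,J)}[-1]\to R_{(I,\pm i,\mp i,J)}$.*
3. *If $|i-j|=1$, there are steps*
$$R_{(I,i,j,i,J)}\xrightarrow{\ \mu\ }\bar R\longleftarrow Q\longrightarrow\bar R'\xleftarrow{\ \mu\ }R_{(I,j,i,j,J)}.$$
*The middle two are split, and the maps $\mu$ are induced by multiplication in $G$.*
4. *There are steps of filtered $T'$-spectra*
$$\nu_+:R_{(I,r)}\to T'_+\wedge_\Delta\Sigma^2R_I,\qquad\nu_-:R_{(I,-r)}\to T'_+\wedge_\Delta\Sigma^{-1}R_I .$$

The retractions and the pushout square in the proof come from [K1, Claims 6.2–6.3 and Lemma 5.7]. The simplification is that, as with Rouquier complexes, the surrounding words can be discarded once and for all.

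*Proof.* **Reduction to empty $I,J$.** For a map $f:A\to B$ and a filtered spectrum $X$, define
$$F_t(f*X)=\operatorname{cofib}(A\otimes F_{t-1}X\to B\otimes F_tX),$$
and define $X*f$ symmetrically. Computing total cofibers one direction at a time gives $\operatorname{Fil}(f\otimes\mathcal C)\simeq f*\operatorname{Fil}(\mathcal C)$, and likewise on the right. So these operations append a letter to a word.

They preserve cofiber sequences and commute with shifts. Directly from the definition,
$$f*\delta_n(Z)\simeq\delta_n(B\otimes Z)\vee\delta_{n+1}(\Sigma A\otimes Z),$$
so they preserve steps. The map $F_{t-1}X/F_{t-2}X\to F_tX/F_{t-1}X$ is naturally nullhomotopic. Hence, naturally in $X$,
$$\operatorname{Gr}_t(f*X)\simeq(B\otimes\operatorname{Gr}_tX)\vee(A\otimes\operatorname{Gr}_{t-1}X).$$
So they also preserve split steps. In parts 1–3 we may therefore take $I$ and $J$ empty.

**Part 1.** Multiplication identifies both $G_i\times_TG_j$ and $G_j\times_TG_i$ with the group $G_iG_j$, compatibly with the inclusions of $T$, $G_i$ and $G_j$.

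**Part 2.** Put $B=G_{i+}$ and $B^-=S^{-\mathfrak r_i}\wedge G_{i+}$. The square of the word $(i,-i)$ is
$$\begin{array}{ccc}B^-&\xrightarrow{\ \eta\ }&B\otimes B^-\\ \downarrow&&\ \downarrow{\scriptstyle\varepsilon}\\ \mathbf 1&\longrightarrow&B.\end{array}$$
The sphere $S^{-\mathfrak r_i}$ is the restriction of the $G_i$-spectrum $S^{r-\mathfrak g_i}$, where $\mathfrak g_i$ is the adjoint representation. It can therefore be moved to the left past $B$. Then $\eta$ and the fiber inclusion of $\varepsilon$ become $S^{-\mathfrak r_i}\wedge(-)_+$ applied to the two inclusions
$$T\times_TG_i\ \subset\ G_i\times_TG_i\ \supset\ G_i\times_Ts_iT .$$
Multiplication maps each subspace homeomorphically onto $G_i$, so each is an equivariant retract. Thus $\eta$ is a split monomorphism and $\varepsilon$ is a split epimorphism.

Consider the levels $F_0\to F_1\to F_2$ of $R_{(i,-i)}$. We have $F_0=B$ and $F_1=\operatorname{cofib}(\mathbf 1\vee(B\otimes B^-)\to B)$. Since $\varepsilon$ has a section, $F_0\to F_1$ is nullhomotopic.

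In the cofiber sequence $\Sigma B^-\to F_1\to F_2$, the first map is a split monomorphism, because its composite with $F_1\to\Sigma(B\otimes B^-)$ is $\pm\Sigma\eta$. Finally, $F_2\simeq\Sigma\mathbf 1$ by (1) and (3). Therefore
$$R_{(i,-i)}\simeq\delta_0(B)\vee\delta_1(\Sigma B^-)\vee c_1(\Sigma\mathbf 1).$$
The inclusion of the last summand is the required split step. The same argument applies to $(-i,i)$, using the subspaces $G_i\times_TT$ and $s_iT\times_TG_i$.

**Part 3.** Let $G_{ij}$ be the group generated by $G_i$ and $G_j$. Replace each space in the cube of $(i,j,i)$ by its image in $G_{ij}$ under multiplication. Applying $\operatorname{Fil}$ defines $\mu:R_{(i,j,i)}\to\bar R$.

Since $G_i\cap G_j=T$, multiplication is injective at all vertices except the two in the top row of
$$\begin{array}{ccc}G_i\times_TG_i&\hookrightarrow&G_i\times_TG_j\times_TG_i\\ \downarrow&&\downarrow\\ G_i&\hookrightarrow&G_{ij}.\end{array}$$
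We claim that this square is a pushout. Divide by the free right $T$-action, and suppose $j=i+1$; the other case is dual. Then $G_{ij}/T$ is the space of flags $\ell\subset\Pi$ in $\mathbb C^3$. The upper right corner records in addition a line $\ell'\subset\Pi\cap\Pi_0$, where $\Pi_0$ is the standard plane. The left column is the locus $\Pi=\Pi_0$. Off that locus, $\ell'$ exists and is unique. The claim follows because all the spaces are compact Hausdorff.

The top arrow includes a closed invariant submanifold, so the square is a homotopy pushout. The cube of cofibers thus consists of one equivalence $Z\to Z$, from depth $1$ to depth $0$, and is trivial elsewhere. Hence $\mu$ has cofiber $\delta_0(Z)$ and is a step.

Now index the nonterminal vertices of the cube by their sets of deleted positions. These sets are the faces of a triangle $D$. The image spaces label the faces as follows.

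| face | $1$ | $2$ | $3$ | $12$ | $23$ | $13$ | $123$ |
|---|---|---|---|---|---|---|---|
| label | $G_jG_i$ | $G_i$ | $G_iG_j$ | $G_i$ | $G_i$ | $G_j$ | $T$ |

Let $H\subset G_{ij}\times D$ consist of the pairs $(g,p)$ with $g$ in the label of the open face containing $p$. Let $H^{(n)}$ be the part over the $n$-skeleton. All arrows of the image cube are closed inclusions. Its simplicial homotopy colimit over depths $1,\dots,t$ is therefore $H^{(t-1)}$, with $D$ barycentrically subdivided. So
$$F_t\bar R=\operatorname{cofib}\big(H^{(t-1)}_+\to G_{ij+}\big)\qquad(t\ge0).$$

Vertex $2$ and its two edges have the same label. Erasing that vertex turns $D$ into a bigon, with vertices labelled $G_iG_j$ and $G_jG_i$, edges labelled $G_i$ and $G_j$, and interior labelled $T$. Define $Q$ by the same formula, using the skeleta of the bigon.

Only the $0$-skeleton has changed, so $Q\to\bar R$ is a step. It is the identity on $\operatorname{Gr}_0$ and $\operatorname{Gr}_3$. On $\operatorname{Gr}_1$ it includes two of three wedge summands. On $\operatorname{Gr}_2$ it is the identity on $G_{j+}$ and the pinch map on $G_{i+}$. Hence it is split.

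The labelled bigon is symmetric in $i$ and $j$. So the word $(j,i,j)$ leads to the same $Q$.

**Part 4.** The natural map $R_{(\pm r)}\to c_0(C_{\pm r})$ is an equivalence except at level $0$, so it is a step. Passing to $U(r+1)$ replaces $G_i$ by $G_i\times U(1)$ for $i<r$, and so replaces $R_I$ by $R_I\wedge U(1)_+$. Appending $I$ on the left gives a step
$$R_{(I,\pm r)}\to(R_I\wedge U(1)_+)\wedge_{T'}C_{\pm r}.$$

Represent $s_r$ by its permutation matrix. This identifies
$$(R_I\wedge U(1)_+)\wedge_{T'}P(\pm\mathfrak r_r,s_r)\cong R_I\wedge U(1)_+\wedge S^{\pm\mathfrak r_r}.$$
Put $\bar t=s_rts_r^{-1}$. Conjugation by $t\in T'$ acts as $(t,\bar t)$ on $R_I\wedge U(1)_+$ and as $\bar t$ on the sphere. In particular, it multiplies $U(1)$ by $t_{r+1}/t_r$, so $U(1)\cong T'/\Delta(T)$.

The spectrum is therefore induced from $\Delta(T)$. This subgroup acts on $R_I$ by conjugation and acts trivially on $\mathfrak r_r$. So the spectrum is $T'_+\wedge_\Delta\Sigma^{\pm2}R_I$. By (3), the negative case has one further suspension, which gives the stated targets. $\square$

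After induction to the unitary groups, $\mu$, $\nu_+$ and $\nu_-$ are the maps of types B, M2a and M2b in [K1, Definition 8.7]. The theories of "INS-type" defined there satisfy the hypotheses of the next statement, so it recovers [K1, Theorem 8.8].

**Corollary D.** *Let $E_{U(r)}$, $r\ge1$, be equivariant cohomology theories such that the restriction of $E_{U(r+1)}$ along $\Delta$ agrees with the restriction of $E_{U(r)}$ to $T$. Suppose that each map $\mu,\nu_\pm$, induced to the unitary group, gives an injective, surjective or zero map of complexes $E^*\operatorname{Gr}$. Then the spectral sequence*
$$E_1^{t,s}=E_{U(r)}^s\big(\operatorname{Gr}_ts\mathscr B(I)\big)\ \Longrightarrow\ E_{U(r)}^{s+t}\big(s\mathscr B(I)_\infty\big)$$
*is a link invariant from its second page on, up to an overall shift of bidegree.*

*Proof.* The spectral sequence converges because the filtration is finite. Let $\rho:X\to Y$ be a step with cofiber $Z$. The complex $E^*\operatorname{Gr}Z$ is exact.

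If $\rho^*$ is injective or surjective, the long exact sequence breaks into short exact sequences of complexes. So $\rho$ induces an isomorphism on the second page, and hence on all later pages. This covers all split steps.

If $\rho^*=0$, we argue as in [K1, Claim 3.7]. The natural map $X\to X[1]$ is zero on $\operatorname{Gr}$. It is a step, because the maps $F_{t+1}X/F_tX\to F_{t+2}X/F_{t+1}X$ are nullhomotopic. Let $Y'$ be the homotopy pushout of $Y\leftarrow X\to X[1]$. Both $Y\to Y'$ and $X[1]\to Y'$ are steps. By the Mayer–Vietoris sequence, both are surjective on $E^*\operatorname{Gr}$. The first case then identifies the pages of $Y$ with those of $X[1]$.

By Markov's theorem, any two words with isotopic closures are connected by the rotation (4) and the moves of Theorem C. For a stabilization, the restriction hypothesis identifies the spectral sequences of $U(r+1)_+\wedge_\Delta R_I$ and $U(r)_+\wedge_TR_I$. Suspensions and shifts change only the bidegree. $\square$
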